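# Complete integrability of matrix nonlinear Schrödinger type tetrahedron maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the parametric tetrahedron maps of nonlinear Schrödinger (NLS) and derivative nonlinear Schrödinger (DNLS) type whose variables are rectangular matrices of arbitrary sizes. We find three conserved matrices and a Lax triple with two spectral parameters. We prove that, modulo changes of bases, the maps preserve a Poisson bracket and are Liouville integrable. On the full phase space, they act on generic level sets of their invariants as translations of generalised Jacobians.

**Mathematics Subject Classification 2020:** 16T25, 37J70, 35Q55, 14H70.

**Keywords:** Tetrahedron equation, noncommutative tetrahedron maps, Darboux matrices, Liouville integrability, generalised Jacobians.

## 1 Introduction

Zamolodchikov's tetrahedron equation [1] is the basic consistency condition of three-dimensional integrable models. Many of its set-theoretical solutions come from the local Yang–Baxter equation [2], written as a refactorisation problem for $3\times3$ block matrices [3, 4, 5].

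Konstantinou-Rizos [6] applied this problem to the NLS and DNLS Darboux matrices. He obtained two six-dimensional parametric tetrahedron maps with three invariants each. He asked whether they are Liouville integrable, whether a spectral parameter can be kept, and whether there are entwining and Grassmann versions. Using the six-factorisation criterion of [7], he and Kutuzova [8] proved that the NLS map remains a tetrahedron map over a division ring. To our knowledge, no integrability result is available for this noncommutative map.

In this paper we prove its complete integrability for matrix variables of sizes $n_i\times n_j$, for all $n_1,n_2,n_3$. The maps of [6] are the case $n_1=n_2=n_3=1$. For $n\times n$ matrices the result is as follows.

- The phase space has dimension $6n^2$, and we find $(9n^2-3n)/2$ independent invariants.
- On their generic level sets the map is a translation of a commutative algebraic group of dimension $(3n^2+3n)/2$.
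- Modulo changes of bases, the map is Liouville integrable with $(3n^2-3n+2)/2$ degrees of freedom.

The closest earlier work is by Korepanov [3], who linearised the refactorisation of *generic* block matrices, up to gauge transformations, on a Jacobian. Our spectral polynomial is his, and Section 5 adapts his method. Darboux matrices are not generic, however. Their spectral curves have three points of multiplicities $n_1,n_2,n_3$. These points carry the conserved matrices, which allow us to solve the map itself and not only its gauge class.

The bracket we use is due to Van den Bergh [9], and its relation to Gauss decompositions appears in Boalch's work [10]. For scalar variables, Poisson maps from the local Yang–Baxter equation were studied in [11], and the Liouville integrability of networks on a torus was proved in [12]. Involutivity of spectral invariants for noncommutative networks on a cylinder was studied by $r$-matrix methods in [13].

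### 1.1 Organisation of the paper

Section 2 fixes the notation and introduces the bracket. Section 3 constructs the map and its invariants. Section 4 shows that the map is Poisson and that its spectral invariants commute. Section 5 proves complete integrability. Section 6 treats the DNLS case, and Section 7 lists what remains open.

## 2 Preliminaries

### 2.1 Tetrahedron maps

Let $V_i=\mathbb C^{n_i}$, $n_i\ge1$. For $i<j$, let $\mathcal X_{ij}$ be the space of pairs $x=(x_1,x_2)$ with $x_1:V_j\to V_i$ and $x_2:V_i\to V_j$. Number the pairs $12,13,23,14,24,34$ by $1,\dots,6$ and give them nonzero parameters $a,\dots,f$. The parametric tetrahedron equation on the product of these six spaces is

$$T^{123}_{a,b,c}\circ T^{145}_{a,d,e}\circ T^{246}_{b,d,f}\circ T^{356}_{c,e,f}=T^{356}_{c,e,f}\circ T^{246}_{b,d,f}\circ T^{145}_{a,d,e}\circ T^{123}_{a,b,c}.\tag{1}$$

When the $n_i$ differ, the four maps act on different spaces, so (1) is of entwining type (cf. [14]).

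The phase space of a single map is $\mathcal X=\mathcal X_{12}\times\mathcal X_{13}\times\mathcal X_{23}$. The group $H=GL(V_1)\times GL(V_2)\times GL(V_3)$ acts on it by changes of bases. By $\mathcal X/H$ we mean a variety with function field $\mathbb C(\mathcal X)^H$.

A birational map of a $d$-dimensional variety is *Liouville integrable* if it preserves a Poisson bracket of generic rank $2g$ and has $d-g$ independent invariants in involution.

### 2.2 The matrix refactorisation problem

The NLS Darboux matrix, with the spectral parameter absorbed in $a$, and its inverse are

$$M(x;a)=\begin{pmatrix}X&x_1\\x_2&1\end{pmatrix},\qquad M(x;a)^{-1}=\frac1a\begin{pmatrix}1&-x_1\\-x_2&\bar X\end{pmatrix},$$

where $X=a+x_1x_2$ and $\bar X=a+x_2x_1$. Similarly $Y=b+y_1y_2$ and $Z=c+z_1z_2$. Let $M_{ij}$ act as $M$ on $V_i\oplus V_j$ and as the identity on the other summands. Put

$$P(x,y,z)=M_{23}(z;c)M_{13}(y;b)M_{12}(x;a),\qquad Q(x,y,z)=M_{12}(x;a)M_{13}(y;b)M_{23}(z;c).$$

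The local Yang–Baxter equation is

$$Q(u,v,w)=P(x,y,z).\tag{2}$$

### 2.3 The Poisson bracket

For a function $F$ on $\mathcal X_{ij}$ write $dF=\operatorname{tr}(F_1dx_1)+\operatorname{tr}(F_2dx_2)$, and define

$$\{F,F'\}=\tfrac12\operatorname{tr}F_1(XF_2'+F_2'\bar X)-\tfrac12\operatorname{tr}F_1'(XF_2+F_2\bar X).\tag{3}$$

For scalars this is $\{x_1,x_2\}=a+x_1x_2$. Rescaling $x_1$ reduces (3) to the case $a=1$, which is Van den Bergh's quasi-Poisson bracket [9, Theorem 6.5.1]. Being quasi-Poisson means that

$$\{F,\{F',F''\}\}+\text{cyclic}=-\tfrac14\sum_{k=i,j}\operatorname{tr}\theta_k(F)[\theta_k(F'),\theta_k(F'')].$$

Here $\theta_i(F)=x_1F_1-F_2x_2$ and $\theta_j(F)=x_2F_2-F_1x_1$ are the gradients of $F$ along the actions of $GL(V_i)$ and $GL(V_j)$.

On $\mathcal X$ we take the sum of the three brackets (3), which is $H$-invariant. Each $V_k$ occurs in exactly two factors of $\mathcal X$. For an $H$-invariant function the two corresponding gradients $\theta_k$ are opposite, so the cubic terms above cancel. We therefore obtain a Poisson bracket on $\mathcal X/H$.

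## 3 Matrix nonlinear Schrödinger type tetrahedron maps

### 3.1 The map

For variables in a division ring the next statement is in [8]. We prove it for rectangular matrices in a form that we shall need later.

Put $h=\operatorname{diag}(h_1,h_2,h_3)=\operatorname{diag}(ab,c,1)$. Let $\mathcal P$ be the variety of matrices $P_+hP_-$, where $P_+$ and $P_-$ are block upper and block lower unitriangular.

**Theorem 3.1.**

1. *The maps $P,Q:\mathcal X\to\mathcal P$ are birational. Hence (2) defines an $H$-equivariant birational map $T=T_{a,b,c}=Q^{-1}\circ P$. It is given by*

$$\begin{aligned}u_1&=c^{-1}(bx_1-y_1z_2),& v_1&=a^{-1}(y_1-u_1z_1),& w_2&=z_2+y_2x_1,\\ v_2&=ay_2+w_2x_2,& u_2&=(cx_2+z_1v_2)(b+v_1v_2)^{-1},& w_1&=z_1-u_2v_1.\end{aligned}\tag{4}$$

2. *These maps satisfy (1) for all $n_1,n_2,n_3,n_4$.*

*Proof.* For **1**, multiplying out gives

$$P(x,y,z)=\begin{pmatrix}1&c^{-1}(bx_1-y_1z_2)&y_1\\0&1&z_1\\0&0&1\end{pmatrix}h\begin{pmatrix}1&0&0\\x_2&1&0\\z_2x_2+y_2X&z_2+y_2x_1&1\end{pmatrix},$$

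$$Q(u,v,w)=\begin{pmatrix}1&u_1&av_1+u_1(w_1+u_2v_1)\\0&1&w_1+u_2v_1\\0&0&1\end{pmatrix}h\begin{pmatrix}1&0&0\\c^{-1}(bu_2-w_1v_2)&1&0\\v_2&w_2&1\end{pmatrix}.$$

The Gauss decomposition is unique, so (2) is equivalent to

$$\begin{aligned}cu_1&=bx_1-y_1z_2,& av_1&=y_1-u_1z_1,& w_1&=z_1-u_2v_1,\\ bu_2&=cx_2+w_1v_2,& v_2&=ay_2+w_2x_2,& w_2&=z_2+y_2x_1.\end{aligned}\tag{5}$$

The blocks $u_1,y_1,z_1,x_2,v_2,w_2$ are coordinates on $\mathcal P$. They determine $v_1,u_2,w_1$ by (4). They also determine

$$y_2=a^{-1}(v_2-w_2x_2),\qquad x_1=Y^{-1}(cu_1+y_1w_2),\qquad z_2=w_2-y_2x_1.$$

Thus $P$ and $Q$ are birational, and injective near the origin.

For **2**, we use six-factorisation as in [7]. The map $T$ is regular at the origin and fixes it, so it suffices to work near the origin. Matrices $M_{ij}$ with disjoint indices commute. Hence, by (2), each side of (1) rewrites $M_{34}M_{24}M_{14}M_{23}M_{13}M_{12}$ in the form

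$$\Pi=M_{12}M_{13}M_{23}\,M_{14}M_{24}M_{34}.$$

It remains to show that $\Pi$ determines its factors. Let $x^i$ be the variable of $M_{i4}$. The last block row of $\Pi$ is $(x^1_2,x^2_2,x^3_2,1)$. The last block column of $\Pi^{-1}$ begins with

$$-d^{-1}x^1_1,\qquad-(de)^{-1}x_1^2\bar X^1,\qquad-(def)^{-1}x^3_1\bar X^2\bar X^1.$$

These determine $x^1,x^2,x^3$ in turn. The remaining factor $M_{12}M_{13}M_{23}$ determines its variables by part 1. ∎

For scalars, (4) is the six-dimensional NLS map of [6].

### 3.2 Conserved matrices and a Lax triple

Let $\Lambda=\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)=\operatorname{diag}(\lambda,\lambda\mu,\mu)$, so that $\lambda_2=\lambda_1\lambda_3$. Put

$$A=\begin{pmatrix}\mu&0&0\\0&1&0\\y_2&0&1\end{pmatrix}M_{12}(x;a),\qquad B=M_{12}(x;a)\begin{pmatrix}\mu&0&y_1\\0&1&0\\0&0&1\end{pmatrix}.$$

A tilde denotes evaluation at $(u,v,w)=T(x,y,z)$.

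**Theorem 3.2.**

1. *Every entry of the following matrices is an invariant of $T$:*

$$\begin{aligned}K_1&=y_1y_2+c^{-1}(bx_1-y_1z_2)(bx_2-z_1y_2),\\K_2&=x_2(bx_1-y_1z_2)-z_1(z_2+y_2x_1),\\K_3&=ay_2y_1+(z_2+y_2x_1)(z_1+x_2y_1).\end{aligned}$$

2. *For all $\lambda$ and $\mu$,*

$$(P-\Lambda)\tilde A=\tilde B(\tilde P-\Lambda).\tag{6}$$

*Consequently, the coefficients of $\chi(\lambda,\mu)=\det(P-\Lambda)$ are invariants of $T$.*

*Proof.* For **1**, equations (5) give

$$\begin{aligned}K_1&=bu_1x_2+av_1y_2=v_1v_2+(bu_1-v_1w_2)x_2=\tilde K_1,\\K_2&=cx_2u_1-z_1w_2=(bu_2-w_1v_2)u_1-(w_1+u_2v_1)w_2=\tilde K_2,\\K_3&=v_2y_1+w_2z_1=av_2v_1+(w_2+v_2u_1)z_1=\tilde K_3.\end{aligned}\tag{7}$$

For **2**, we first show that $(Q-\Lambda)A=B(P-\Lambda)$ when all matrices have the same arguments. Given a vector $\psi$, put

$$\rho=(P-\Lambda)\psi,\qquad(\varphi_1,\varphi_2)=M(x;a)(\psi_1,\psi_2),\qquad\varphi_3=y_2\varphi_1+\psi_3.$$

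Then

$$M(y;b)(\varphi_1,\psi_3)=(\lambda\psi_1+\rho_1,\varphi_3),\qquad M(z;c)(\varphi_2,\varphi_3)=(\lambda\mu\psi_2+\rho_2,\mu\psi_3+\rho_3).$$

Since $A\psi=(\mu\varphi_1,\varphi_2,\varphi_3)$, it follows that

$$M_{13}M_{23}A\psi=(\lambda\mu\psi_1+\mu\rho_1+y_1\rho_3,\ \lambda\mu\psi_2+\rho_2,\ \mu\varphi_3+\rho_3).$$

Applying $M_{12}$ gives $QA\psi=\Lambda A\psi+B\rho$, as claimed.

Evaluating this identity at $(u,v,w)$ and using $\tilde Q=P$ gives (6). Finally, $\det\tilde A=\det\tilde B=(a\mu)^{n_1}$. ∎

**Remark 3.3.** The proofs of (6) and (7) use only associativity and the centrality of the parameters. The $K_i$ are therefore also invariants over a division ring and for supermatrices over a Grassmann algebra.

**Remark 3.4.** For scalars, the invariants of [6] are $I_1=XY$, $I_2=YZ$ and $I_3=K_3$. They are all generated by

$$\chi=abc-c\lambda-aI_2\mu+(c-I_1+I_3)\lambda\mu+\lambda^2\mu+I_1\lambda\mu^2-\lambda^2\mu^2 .$$

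**Remark 3.5.** The linear part of $T$ at the origin multiplies $\operatorname{tr}(x_1z_1y_2)$ by $ab/c$. So $T$ has infinite order, even on $\mathcal X/H$, whenever $ab/c$ is not a root of unity.

## 4 Poisson structure and involutivity

For block matrices $\xi,\eta$ put

$$\sigma_{ij}(\xi,\eta)=\operatorname{tr}(\xi_{ji}\eta_{ij})-\operatorname{tr}(\xi_{ij}\eta_{ji})=-\sigma_{ji}(\xi,\eta),\qquad\sigma=\sigma_{12}+\sigma_{13}+\sigma_{23}.$$

Given a function $f$ on $\mathcal P$, extend it arbitrarily off $\mathcal P$. Write $df=\operatorname{tr}(\Phi\,dP)$, and put $\ell=P\Phi$ and $r=\Phi P$. Primes refer to a second function $f'$.

**Lemma 4.1.** *Let $f,f'$ be $H$-invariant functions on $\mathcal P$, and let $\Gamma$ be either $P$ or $Q$. Then*

$$2\{f\circ\Gamma,f'\circ\Gamma\}=\big(\sigma(\ell,\ell')+\sigma(r,r')\big)\circ\Gamma.\tag{8}$$

*Proof.* *One factor.* Let $F$ be a function of $M=M(x;a)$ with

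$$dF=\operatorname{tr}(\Phi\,dM),\qquad\Phi=\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix}.$$

Put $\ell=M\Phi$, $r=\Phi M$ and $t=\ell+r$. Then $F_1=\gamma+x_2\alpha=\ell_{21}$ and $F_2=\beta+\alpha x_1=r_{12}$. Substitution shows that

$$\begin{aligned}Xr_{12}+r_{12}\bar X&=2\ell_{12}+t_{11}x_1-x_1t_{22},&(\ell-r)_{11}&=x_1\ell_{21}-r_{12}x_2,\\ \ell_{21}X+\bar X\ell_{21}&=2r_{21}+x_2t_{11}-t_{22}x_2,&(\ell-r)_{22}&=x_2r_{12}-\ell_{21}x_1.\end{aligned}$$

The first trace in (3) equals both $\operatorname{tr}\ell_{21}(Xr'_{12}+r'_{12}\bar X)$ and $\operatorname{tr}(\ell_{21}X+\bar X\ell_{21})r'_{12}$. We average these two forms, insert the four identities and antisymmetrise. This gives

$$2\{F,F'\}=\sigma_{12}(\ell,\ell')+\sigma_{12}(r,r')+\sum_{k=1,2}\operatorname{tr}(\ell_{kk}r'_{kk}-r_{kk}\ell'_{kk}).\tag{9}$$

*Three factors.* Write $\Gamma=M^{(3)}M^{(2)}M^{(1)}$. Starting from the matrix $r$ of $f$, put

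$$\xi^0=r,\qquad\xi^m=M^{(m)}\xi^{m-1}(M^{(m)})^{-1},$$

so that $\xi^3=\ell$. If $M^{(m)}=M_{ij}$, its contribution to the bracket is (9), with $r$ and $\ell$ replaced by the $\{i,j\}$-blocks of $\xi^{m-1}$ and $\xi^m$.

Consider first the diagonal terms. The $(k,k)$ block of $\xi^m$ changes only at the two factors that involve $V_k$. It therefore takes three successive values $r_{kk},\nu_k,\ell_{kk}$. The $H$-invariance of $f$ gives $\ell_{kk}=r_{kk}$, and likewise for $f'$. So the two diagonal terms belonging to $V_k$ cancel.

Now consider the $\sigma$-terms. For an ordering $\prec$ of $\{1,2,3\}$ put $\sigma_\prec=\sum_{i\prec j}\sigma_{ij}$. Suppose that $i\prec j$ are adjacent, $k$ is the third index, and $\prec'$ is obtained by exchanging $i$ and $j$. Then

$$\sigma_\prec=\sigma_{ij}\pm(\sigma_{ik}+\sigma_{jk}),\qquad\sigma_{\prec'}=-\sigma_{ij}\pm(\sigma_{ik}+\sigma_{jk}),$$

with the same sign. The form $\sigma_{ik}+\sigma_{jk}$ is invariant under conjugation by $M_{ij}$. Hence the $\sigma$-terms of the factor $M^{(m)}=M_{ij}$ add up to

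$$\sigma_\prec(\xi^{m-1},\xi'^{\,m-1})-\sigma_{\prec'}(\xi^m,\xi'^{\,m}).$$

For $P$ use the orderings $123,213,231,321$, and for $Q$ use $123,132,312,321$. In both cases the sum telescopes to $\sigma(r,r')+\sigma(\ell,\ell')$. ∎

**Theorem 4.2.**

1. *The map $T$ preserves the Poisson bracket on $\mathcal X/H$.*
2. *The coefficients of $\chi$ are in involution.*

*Proof.* Part **1** follows from $T=Q^{-1}\circ P$, because (8) is the same formula for $P$ and $Q$.

For **2**, take $f=\log\det(P-\Lambda)$ and $f'=\log\det(P-\Lambda')$ with $\Lambda\ne\Lambda'$. Then $\Phi=(P-\Lambda)^{-1}$, $\ell=1+\Lambda\Phi$ and $r=1+\Phi\Lambda$. Writing $\sigma_{ij}$ for $\sigma_{ij}(\Phi,\Phi')$, formula (8) becomes

$$2\{f,f'\}=\sum_{i<j}(\lambda_i\lambda_j'+\lambda_j\lambda_i')\,\sigma_{ij}.$$

Put $d_j=\lambda_j-\lambda'_j$. The resolvent identity gives

$$\Phi(\Lambda-\Lambda')\Phi'=\Phi-\Phi'=\Phi'(\Lambda-\Lambda')\Phi.$$

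Taking the trace of the $(i,i)$ block, we get $\sum_j\sigma_{ij}d_j=0$ for each $i$. Since $(\sigma_{ij})$ is a skew $3\times3$ matrix, $(\sigma_{23},\sigma_{31},\sigma_{12})=\kappa(d_1,d_2,d_3)$ for some $\kappa$. Substituting,

$$\{f,f'\}=\kappa\,(\lambda_1\lambda_3\lambda_2'-\lambda_1'\lambda_3'\lambda_2).$$

This vanishes because $\lambda_2=\lambda_1\lambda_3$ and $\lambda'_2=\lambda'_1\lambda'_3$. ∎

## 5 Complete integrability

Put

$$N=n_1+n_2+n_3,\qquad g=n_1n_2+n_1n_3+n_2n_3-\tfrac12\sum_in_i(n_i+1)+1.$$

In Sections 5.1 and 5.2 we assume the triangle inequalities $n_i\le N-n_i$. Section 5.3 removes this assumption.

### 5.1 The spectral curves

Let $\Sigma_0\subset(\mathbb P^1)^3$ be the closure of the torus $\lambda_2=\lambda_1\lambda_3$. It is the del Pezzo surface of degree six. Its boundary is an anticanonical hexagon with sides

$$\begin{aligned}D_1&=(*,0,0),&D_2&=(\infty,*,0),&D_3&=(\infty,\infty,*),\\S_1&=(*,\infty,\infty),&S_2&=(0,*,\infty),&S_3&=(0,0,*).\end{aligned}$$

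Let $\mathfrak f_i$ be the class of a fibre of $\lambda_i$. Then $\mathfrak f_i^2=0$ and $\mathfrak f_i\cdot\mathfrak f_j=1$ for $i\ne j$, and $\mathfrak f_1+\mathfrak f_2+\mathfrak f_3$ is the anticanonical class.

Let $\Sigma$ be the blow-up of $\Sigma_0$ at the three points $o_i\in D_i$ where $\lambda_i=h_i$. Denote the exceptional curves by $E_i$, and keep the names $D_i,S_i$ for the proper transforms. Let $R_i$ be the proper transform of the fibre $\lambda_i=h_i$. Then $R_i\cdot R_j=1$ for $i\neq j$, and

$$R_i^2=R_i\cdot K_\Sigma=-1,\qquad R_i\cdot E_j=R_i\cdot S_j=\delta_{ij},\qquad R_i\cdot D_j=0.$$

**Lemma 5.1.** *The linear system $|n_1R_1+n_2R_2+n_3R_3|$ has no base points and has dimension $g+N-1$. Its general member $C$ is a smooth connected curve of genus $g$ that misses the $D_i$. The six divisors $e_i=C\cap E_i$ and $s_i=C\cap S_i$ are reduced and pairwise disjoint, and $\deg e_i=\deg s_i=n_i$.*

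*Proof.* For $i<j$, consider the function $(\lambda_i-h_i)(\lambda_j-h_j)/\lambda_j$ on $\mathbb P^1\times\mathbb P^1$. It has two simple points of indeterminacy, which are the images of $o_i$ and $o_j$. It thus defines a morphism $\Sigma\to\mathbb P^1$ with fibre $R_i+R_j$, so $|R_i+R_j|$ has no base points.

A base point of $|R_1+R_2+R_3|$ must then lie on all three $R_i$, and hence in the torus. But this system contains $\sum(D_i+S_i)$, which misses the torus. So it has no base points either.

By the triangle inequalities, $(n_1,n_2,n_3)$ is a sum of vectors $(1,1,0)$, $(1,0,1)$, $(0,1,1)$ and $(1,1,1)$. Hence our system has no base points.

We have $C^2=\sum n_i(N-2n_i)>0$ and $C\cdot K_\Sigma=-N$. Bertini's theorem, adjunction and the intersection numbers above give the assertions about $C$. Finally, $H^1(\mathcal O_\Sigma)=0$ and $C^2=2g-2+N$, so $\dim|C|=h^0(\mathcal O_C(C))=g+N-1$. ∎

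From the list of sides, the poles and zeros of $\lambda_i$ on $C$ are

$$(\lambda_i)_\infty=\sum_{j<i}s_j+\sum_{j>i}e_j,\qquad(\lambda_i)_0=\sum_{j<i}e_j+\sum_{j>i}s_j.\tag{10}$$

Moreover, $\lambda_i=h_i$ on $e_i$.

### 5.2 Linearisation

Put $\mathfrak e=e_1+e_2+e_3$. The generalised Jacobian $J_{\mathfrak e}(C)$ is the group of degree zero line bundles on $C$ trivialised along $\mathfrak e$. It is a commutative algebraic group of dimension $g+N-1$.

**Theorem 5.2.**

1. *Exactly $g+N-1$ coefficients of $\chi$ are functionally independent. The generic stabiliser in $H$ consists of scalars, and $\dim\mathcal X/H=2g+N-1$.*
2. *A generic level set of $\chi$ in $\mathcal X/H$ is birational to $\operatorname{Pic}^{g-1+N}(C)$, with $C$ as in Lemma 5.1. On it $T$ acts as $\mathcal F\mapsto\mathcal F(s_2-e_2)$.*
3. *A generic common level set of $\chi,K_1,K_2,K_3$ in $\mathcal X$ is birational to a torsor under $J_{\mathfrak e}(C)$, on which $T$ acts as a translation. In particular, exactly $g+n_1^2+n_2^2+n_3^2-1$ of these invariants are independent.*

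*Proof.* We have $P_+^{-1}(P-\Lambda)=hP_--P_+^{-1}\Lambda$. So the equation $(P-\Lambda)\psi=0$ reads

$$(\lambda_i-h_i)\psi_i=\sum_{j<i}q_{ij}\psi_j+\sum_{j>i}q_{ij}\lambda_j\psi_j,\qquad i=1,2,3,\tag{11}$$

where

$$q_{12}=u_1,\quad q_{13}=av_1,\quad q_{23}=z_1,\quad q_{21}=cx_2,\quad q_{31}=v_2,\quad q_{32}=w_2.$$

The blocks $q_{ij}$ are global coordinates on $\mathcal P$. By (5) and (7),

$$\begin{aligned}aK_1&=\tfrac{ab}c\,q_{12}q_{21}+q_{13}\big(q_{31}-\tfrac1c\,q_{32}q_{21}\big),\\K_2&=q_{21}q_{12}-q_{23}q_{32},\\K_3&=q_{31}(q_{13}+q_{12}q_{23})+q_{32}q_{23}.\end{aligned}\tag{12}$$

*Step 1: from spectral data to $\mathcal P$.* Take $C$ as in Lemma 5.1. Let $\mathcal F$ be a globally generated line bundle of degree $g-1+N$ such that $H^0(\mathcal F(-D))=0$ for each

$$D\in\{e_1+e_2+e_3,\quad s_1+e_2+e_3,\quad s_1+s_2+e_3,\quad e_1+e_2+s_3\}.\tag{13}$$

A general $\mathcal F$ qualifies, since $\deg\mathcal F\ge g+1$ and $\deg\mathcal F(-D)=g-1$. By Riemann–Roch, $H^1(\mathcal F(-D))=0$. Hence $h^0(\mathcal F(-D'))=N-\deg D'$ whenever $0\le D'\le D$.

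Put $W_i=H^0(\mathcal F(-(\lambda_i)_\infty))$. Then $\dim W_i=n_i$ and $\lambda_iW_i=H^0(\mathcal F(-(\lambda_i)_0))$. We claim that

$$\begin{aligned}H^0(\mathcal F(-e_1))&=\lambda_2W_2\oplus\lambda_3W_3,\\H^0(\mathcal F(-e_2))&=W_1\oplus\lambda_3W_3,\\H^0(\mathcal F(-e_3))&=W_1\oplus W_2,\\H^0(\mathcal F)&=W_1\oplus W_2\oplus W_3.\end{aligned}\tag{14}$$

In each line the summands lie in the left-hand side by (10), and the dimensions add up. In the first three lines the two summands intersect in one of the zero spaces (13). In the last line, $W_3\cap H^0(\mathcal F(-e_3))=H^0(\mathcal F(-s_1-s_2-e_3))=0$. This proves (14).

Let $\psi_i$ be a column whose entries form a basis of $W_i$. The entries of $(\lambda_i-h_i)\psi_i$ are sections of $\mathcal F$ that vanish on $e_i$. By (14), there are unique constant matrices $q_{ij}$ for which (11) holds on $C$. This defines a point $P\in\mathcal P$.

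*Step 2: this construction is birational.* The polynomial $\det(P-\Lambda)$ is a section of $\mathcal O(\sum n_i\mathfrak f_i)$ on $\Sigma_0$. It is nonzero, because the coefficient of $\lambda^{n_1+n_2}\mu^{n_2+n_3}$ is $(-1)^N$. It vanishes on the image of $C$, which is irreducible and has the same class. So its divisor is exactly this image.

Thus $\chi$ and $C$ determine each other. Since $\chi$ vanishes to first order along $C$, the kernel of $P-\Lambda$ at a general point of $C$ is a line. So $P$ determines the map $[\psi]:C\to\mathbb P^{N-1}$. The entries of $\psi$ generate $\mathcal F$, so this map determines $(\mathcal F,\psi)$ up to isomorphism.

Let $\mathcal Z$ be the variety of isomorphism classes of triples $(C,\mathcal F,\psi)$. It is a principal $H/\mathbb C^*$-bundle over an open subset of the relative Picard variety of our family of curves. It is therefore irreducible, and

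$$\dim\mathcal Z=(g+N-1)+g+\Big(\sum n_i^2-1\Big)=2(n_1n_2+n_1n_3+n_2n_3)=\dim\mathcal P.$$

Step 1 is algebraic in families, because all the cohomology groups in it have constant dimension. It gives an $H$-equivariant morphism $\mathcal Z\to\mathcal P$, which we have just shown to be injective. In characteristic zero, an injective morphism between irreducible varieties of equal dimension is birational. This proves **1** and the first assertion of **2**.

*Step 3: the dynamics.* Let a generic point have data $(C,\mathcal F,\psi)$. By Theorem 3.2, its image under $T$ has data $(C,\tilde{\mathcal F},\tilde\psi)$ with the same curve. By (6), the vector $\hat\psi=\mu\tilde A^{-1}\psi$ lies in the kernel of $\tilde P-\Lambda$. It is therefore a rational multiple of $\tilde\psi$. Explicitly,

$$\hat\psi_1=a^{-1}(\psi_1-\mu u_1\psi_2),\qquad\hat\psi_2=\mu\psi_2-u_2\hat\psi_1,\qquad\hat\psi_3=\mu\psi_3-v_2\psi_1.\tag{15}$$

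The divisor of $\mu$ is $e_1+e_2-s_1-s_2$. By (10), the entries of $\psi_1$, $\mu\psi_2$ and $\mu\psi_3$ are regular sections of $\mathcal F(s_2-e_2)$. The same then holds for $\hat\psi$.

Since $\tilde\psi$ generates $\tilde{\mathcal F}$, we obtain a nonzero homomorphism $\tilde{\mathcal F}\to\mathcal F(s_2-e_2)$ that takes $\tilde\psi$ to $\hat\psi$. The degrees agree, so it is an isomorphism. This proves **2**.

*Step 4: the conserved matrices.* By (13), evaluation $W_i\to\mathcal F|_{e_i}$ is an isomorphism. So the vectors $\psi_i(p)$, $p\in e_i$, form a basis of $V_i$. We show that they are eigenvectors of $K_i$, using (11) and (12).

- On $e_1$ we have $\lambda_2=\lambda_3=0$. Rows 2 and 3 of (11) give $c\psi_2=-q_{21}\psi_1$ and $\psi_3=-q_{31}\psi_1-q_{32}\psi_2$. Row 1, divided by $\lambda_3$, then gives $K_1\psi_1=\kappa_1\psi_1$ with $\kappa_1=(ab-\lambda_1)/(a\lambda_3)$.
- On $e_2$ we have $\psi_1=0$ and $\lambda_3=0$. Rows 1 and 3 give $\lambda_1\psi_1=cq_{12}\psi_2$ and $\psi_3=-q_{32}\psi_2$. Row 2, divided by $\lambda_3$, then gives $K_2\psi_2=\kappa_2\psi_2$ with $\kappa_2=(\lambda_2-c)/\lambda_3$.
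- On $e_3$ we have $\psi_1=\psi_2=0$ and $\lambda_3=1$. Rows 2 and 1 give $\lambda_2\psi_2=q_{23}\psi_3$ and $\lambda_1\psi_1=(q_{12}q_{23}+q_{13})\psi_3$. Row 3, multiplied by $\lambda_1$, then gives $K_3\psi_3=\kappa_3\psi_3$ with $\kappa_3=\lambda_1(\lambda_3-1)$.

The function $\kappa_i$ is an affine coordinate on $E_i\setminus D_i$. So the eigenvalues $\kappa_i(p)$, $p\in e_i$, are distinct and depend only on $C$.

Now fix $C$ and the $K_i$, and choose an eigenvector $k_p$ for each $p\in\mathfrak e$. Then $\psi_i(p)=k_p\otimes\tau_p$, where $\tau$ is a trivialisation of $\mathcal F$ along $\mathfrak e$. Conversely, a pair $(\mathcal F,\tau)$ with $\mathcal F$ as in Step 1 determines $\psi$ through the evaluation isomorphisms. The resulting point has the prescribed $K_i$. Hence the level set is birational to the $J_{\mathfrak e}(C)$-torsor of pairs $(\mathcal F,\tau)$.

Finally, (15) gives $\hat\psi_1=a^{-1}\psi_1$ on $e_1$ and $\hat\psi_3=\psi_3$ on $e_3$. On $e_2$ it gives $\hat\psi_2=\mu\psi_2$, because $\hat\psi_1$, like $\tilde\psi_1$, vanishes there as a section of $\tilde{\mathcal F}$. So $T$ is tensor multiplication by $\mathcal O_C(s_2-e_2)$, trivialised by $a^{-1},\mu,1$ along $e_1,e_2,e_3$ respectively. The number of independent invariants is $\dim\mathcal X-(g+N-1)$. This proves **3**. ∎

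### 5.3 Liouville integrability for all sizes

At most one triangle inequality can fail. If $n_k>N-n_k$, then in the next theorem $g$ and $N$ are computed after replacing $n_k$ by the sum of the other two sizes.

**Theorem 5.3.** *Let $n_1,n_2,n_3\ge1$ and $abc\neq0$.*

1. *The map $T$ is Liouville integrable on $\mathcal X/H$. This variety has dimension $2g+N-1$, its bracket has rank $2g$, and $\chi$ provides $g+N-1$ independent invariants in involution.*
2. *On a generic common level set of $\chi,K_1,K_2,K_3$ in $\mathcal X$, the map $T$ is birationally conjugate to a translation of a generalised Jacobian of dimension $g+N-1$.*

*Proof.* Assume first the triangle inequalities. By Theorems 4.2 and 5.2, only the rank remains to be computed. It is at most $2g$, because there are $g+N-1$ independent functions in involution.

The bivector of Section 2.3 is nondegenerate at the origin of $\mathcal X$. Let $\omega$ be its inverse. At a generic point $\mathbf x$, the differentials of $H$-invariant functions span the annihilator of the tangent space $O$ to the orbit. So the corank of the bracket on $\mathcal X/H$ equals $\dim\ker(\omega|_O)$.

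On the Lie algebra of $H$ consider the form $\Omega_{\mathbf x}(\xi,\eta)=\omega_{\mathbf x}(\xi\cdot\mathbf x,\eta\cdot\mathbf x)$. As $\varepsilon\to0$, the form $\varepsilon^{-2}\Omega_{\varepsilon\mathbf x}$ tends to $\pm\sum_k\operatorname{tr}m_k[\xi_k,\eta_k]$, where

$$m_1=\frac{x_1x_2}a+\frac{y_1y_2}b,\qquad m_2=\frac{z_1z_2}c-\frac{x_2x_1}a,\qquad m_3=-\frac{y_2y_1}b-\frac{z_2z_1}c.$$

Each $m_k$ is a product of generic matrices of sizes $n_k\times(N-n_k)$ and $(N-n_k)\times n_k$. Since $n_k\le N-n_k$, it has simple spectrum. So the limiting form has a kernel of dimension $N$.

By semicontinuity, $\dim\ker\Omega_{\mathbf x}\le N$ for generic $\mathbf x$. The scalars act trivially, so $\dim\ker(\omega|_O)\le N-1$. The rank is therefore at least $2g$, and hence equal to $2g$.

Now suppose that one size $n_k$ exceeds the sum of the other two. At a generic point, $V_k=V'\oplus V''$. Here $V'$ is the sum of the images of the two variables mapping into $V_k$, and $V''$ is the common kernel of the two variables mapping out of $V_k$. The dimension of $V'$ is the sum of the other two sizes.

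Fix this decomposition, and let $\mathcal X'\subset\mathcal X$ be the subspace on which all blocks involving $V''$ vanish. It is the phase space for the reduced sizes, and by (4) it is preserved by $T$. A generic $H$-orbit meets $\mathcal X'$ in one orbit of the smaller group. So restriction to $\mathcal X'$ identifies the two fields of invariant functions.

The subspace $\mathcal X'$ is the fixed locus of the element of $H$ that acts as $-1$ on $V''$ and as $1$ elsewhere. Gradients of invariant functions at its points thus have no blocks involving $V''$, and restriction respects the brackets. The polynomial $\chi$ changes only by the factor $(h_k-\lambda_k)^{\dim V''}$. This gives **1**.

For **2**, a general $C$ avoids the point $\kappa_k=0$ of $E_k$, so $K_k$ is invertible on $V'$. Hence $V'=\operatorname{im}K_k$ and $V''=\ker K_k$. Generic level sets therefore coincide birationally with those of the reduced system. ∎

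## 6 Matrix derivative nonlinear Schrödinger type tetrahedron maps

The matrix version of the DNLS Darboux matrix of [6], restricted to its invariant leaf, is

$$M^{D}=\begin{pmatrix}X&Xx_1\\x_2X&1\end{pmatrix},\qquad X-Xx_1x_2X=a,$$

where $X\in\operatorname{End}V_i$ is now a variable. As in [6], the DNLS map is defined by the trifactorisation problem for this matrix.

**Corollary 6.1.** *For all sizes and all nonzero parameters, this problem defines a birational solution of (1). It is birationally and $H$-equivariantly conjugate to (4). In particular, Theorem 5.3 holds for it.*

*Proof.* On the leaf, $X$ is invertible. The substitution $(x_1,x_2,X)\mapsto(p_1,p_2)=(Xx_1,x_2X)$ is equivariant and turns $M^D$ into $M(p;a)$. It is birational, with inverse $X=a+p_1p_2$, $x_1=X^{-1}p_1$, $x_2=p_2X^{-1}$. ∎

## 7 Conclusions

The six-dimensional NLS and DNLS tetrahedron maps of [6] are the smallest members of a family indexed by three matrix sizes. Every member has three conserved matrices and a Lax triple. It is linearised on generalised Jacobians and is Liouville integrable modulo changes of bases.

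The following questions are not settled here.

1. Our Poisson bracket is defined on $\mathcal X/H$. On $\mathcal X$ itself we prove linearisation, but we do not construct an invariant Poisson structure.
2. The spectral parameters enter the Lax triple (6), not the local Yang–Baxter equation (2). Whether they can enter (2) in an essential way, as asked in [6, 15], remains open.
3. For Grassmann variables we obtain the invariants of Remark 3.3, but no analogue of Theorem 5.3.
4. We have not treated the maps that come from the degenerate Darboux matrices of [6, 7].
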